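\documentclass[11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\eps{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\tO}{\widetilde O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}

\begin{document}

\title[The number of constrained stable matchings]{On the number of constrained stable matchings under random preferences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each of $n$ men and $n$ women ranks the opposite side uniformly at random, and each pair (man, woman) is independently admissible with probability $p$. The number $S_n$ of complete stable matchings is known to become positive at $np\sim\log^2n$. We find the asymptotic distribution of $S_n$ for every $p=p(n)$, in terms of an explicit random measure $\mu$, a Poisson multiplicative cascade. (a) If $np\sim c\log^2n$, $c>1$, then $eS_n/n$ converges in law to $\mu[0,\log c]$, which has infinite variance. (b) In the critical window, $S_n$ is either zero or asymptotically log-normal, of size $n(\log n)^{\log2-2+o(1)}$. (c) If $np\gg\log^2n$, then $S_n$ is concentrated around its mean. We also find the exact transition of $\E[S_n]$, and show that the hyperbolic law for the ranks of partners appears right at $np\sim\log^2n$, earlier than Pittel conjectured.
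\end{abstract}

\subjclass{60C05; 60G57, 91B68}
\maketitle

\section{Introduction and results}
A marriage market consists of $n$ men and $n$ women, each with a strict ranking of the other side. A matching is stable if there are no man and woman who would both rather be together than stay as they are. Gale and Shapley \cite{Gal} proved that a stable matching exists, by means of a proposal algorithm, which McVitie and Wilson \cite{Mac} made sequential. For independent uniform rankings, Wilson \cite{Wil} related this algorithm to coupon collecting, and Knuth \cite{Knu} asked how many stable matchings there are. Pittel showed that the expected number is asymptotic to $e^{-1}n\log n$ \cite{Pit1}, and that with high probability (whp) there are at least $(n/\log n)^{1/2}$ of them \cite{Pit2}. Lennon and Pittel \cite{Len} found the second moment to be asymptotic to $(e^{-2}+\frac12e^{-3})(n\log n)^2$.

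In \cite{Pit3} Pittel studied a constrained market. Each pair is admissible with probability $p$, independently, and only admissible pairs may marry or block. Let $S_n$ be the number of stable matchings that are complete, i.e.\ leave nobody single. He proved that $\E[S_n]\to0$ if $np\le\log^2n-\alpha\log n\log\log n$, $\alpha>2$, and that $\E[S_n]\to\infty$ if $np\ge\log^2n$. For $np=c\log^2n$ he proved that whp $S_n=0$ if $c<1$, and whp $S_n>0$ if $c>9/4$. Kanoria, Min and Qian \cite{Kan} had found the order $\log^2n$ for lists of fixed length. The sharpest earlier result we know of is due to Potukuchi and Singh \cite{Pot}, who showed that whp $S_n>0$ for every $c>1$.

These results leave open how large $S_n$ is likely to be once it is positive. We answer this question for all $p$. Near the threshold, $S_n$ is not concentrated, and its law is described by the following random measure.

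For $\ell\ge2$, let customers of kind $\ell$ arrive on the time axis $\mathbb R$ in a Poisson process of rate $2$, and let each stay for an exponential time of mean $\frac1{2\ell}$, all independently. The number $C_\ell(t)$ of them present at time $t$ is Poisson with mean $1/\ell$. Set
\begin{equation}\label{mu}
w_K(t)=\prod_{\ell=2}^K2^{C_\ell(t)}e^{-1/\ell},\qquad \mu(dt)=\lim_{K\to\infty}w_K(t)\,dt .
\end{equation}
The vague limit exists almost surely, since $w_K(t)$ is a positive martingale in $K$. The measure $\mu$ is a variant of the Poisson cascades of Barral and Mandelbrot \cite{Bar}. Let $G_1,G_2$ be independent of $\mu$ and of each other, with $\PP(G_i\le x)=\exp(-e^{-x})$, and put
\[
\theta=\log\frac{np}{\log^2n},\qquad \tau=\Bigl(\theta-\frac{G_1+G_2}{\log n}\Bigr)^+ .
\]

\begin{theorem}\label{main}
Let $p=p(n)\in(0,1]$ be arbitrary. The market can be coupled with $(\mu,G_1,G_2)$ so that, for every fixed $\gamma>0$, whp
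\[
(1-\gamma)\,\frac ne\,\mu[0,\tau]\le S_n\le(1+\gamma)\,\frac ne\,\mu[0,\tau].
\]
\end{theorem}

\begin{corollary}\label{cor}
{\bf (i)} If $np\sim c\log^2n$, $c>1$, then $eS_n/n\Rightarrow\mu[0,\log c]$. The limit is almost surely positive, with mean $\log c$ and infinite variance.

{\bf (ii)} Let $\theta\to0$, with $\theta\log n$ bounded below, and set $h=-\log\max(\theta,\frac1{\log n})$. Then $\PP(S_n>0)=\PP(G_1+G_2<\theta\log n)+o(1)$, and, conditioned on $S_n>0$,
\[
\frac{\log(S_n/n)+(2-\log2)h}{\sqrt h\,\log2}\Rightarrow\mathcal N(0,1).
\]

{\bf (iii)} If $\theta\to\infty$, then $eS_n/(n\theta)\to1$ in probability.
\end{corollary}

So, in the window $np=\log^2n+O(\log n)$, whp $S_n$ is either $0$ or $n(\log n)^{\log2-2+o(1)}$. Even the latter is far below $\E[S_n]$, which is of order $n/\log n$ there. Along the way we determine the exact transition of $\E[S_n]$ (Theorem \ref{mean}), and answer a question from \cite{Pit3} on the ranks of partners (Theorem \ref{hyp}).

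Here is the idea of the proof. The stable matchings are obtained from the men-optimal one by cyclic exchanges of partners, called rotations. Take the logarithm of the wives' total rank as time. We show that the available rotations of length $\ell$ come and go like the customers of kind $\ell$. While a rotation is available, it may be performed or not, and this doubles the number of stable matchings. The main task is to show that the short rotations account for all of the fluctuations. The variables $G_1$ and $G_2$ come from the two ends of the time range.

That many disjoint rotations produce many stable matchings is a known principle; see Pittel \cite{Pit2}, Ndiaye, Norin and Vetta \cite{Ndi}, and, for roommates, Chin and Michelen \cite{Chi}. Explaining a limit law by counts of short cycles is in the spirit of small subgraph conditioning, Janson \cite{Jan}.

Below, $\delta$ is a positive constant that may change from line to line. A quantity is \emph{negligible} if it is $O(n^{-A})$ for every $A$. An event holds \emph{quite surely} (q.s.) if its complement has negligible probability.

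\subsection{Integral formulas and the critical value of $p$.}
As in \cite{Pit1}, let $X_{ij},Y_{ij}$, $i,j\in[n]$, be independent and uniform on $[0,1]$. Man $i$ ranks the women by increasing $X_{ij}$, and woman $j$ ranks the men by increasing $Y_{ij}$. From now on, a \emph{stable matching} is one of this unconstrained market.

Declare $(i,j)$ admissible if $X_{ij}\le p$. The admissible pairs, with the induced rankings, form the constrained market. A pair that blocks a complete matching made of admissible pairs is itself admissible. Hence $S_n$ is the number of stable matchings that are \emph{admissible}, i.e.\ consist of admissible pairs.

For a stable $M$, let $x_i=X_{ij}$ and $y_j=Y_{ij}$ for $(i,j)\in M$. Define
\[
s=\sum_ix_i,\qquad z=z(M)=\frac n{\sum_jy_j},\qquad t(M)=\log\frac{z}{\log n}.
\]
Let $Q(M)$ be the total rank of the wives. For an admissible $M$ this is also their total rank among admissible partners, and $R(M)$ denotes the total rank of the husbands among admissible partners.

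The first two lemmas use the method of \cite{Pit1,Pit3}. Let $\mathbf V=(V_1,\dots,V_n)$ be uniform on the simplex, so that $V_i=E_i/\sum_kE_k$ with independent standard exponentials $E_i$. Q.s.\ $\sum_kE_k=n(1+O(n^{-0.4}))$, and
\begin{equation}\label{V}
\max_iV_i\le n^{-1}\log^2n,\qquad \Bigl|n\sum_iV_i^2-2\Bigr|\le n^{-0.4}.
\end{equation}

\begin{lemma}\label{first}
For $f\ge0$ vanishing outside $[0,1]^n$,
\begin{equation}\label{int}
\E\sum_{M\text{ stable}}f(\mathbf x(M))=n\int_0^n(1-e^{-s})^n\,\E\bigl[\kappa(s\mathbf V)f(s\mathbf V)\bigr]\frac{ds}s .
\end{equation}
Here $0\le\kappa\le e^2$, and $\kappa=e^{-1}+O(n^{-\delta})$ if $s\ge\frac12\log n$ and \eqref{V} holds.
\end{lemma}

\begin{proof}
Given $\mathbf x,\mathbf y$, the diagonal matching is stable with probability $\prod_{i\ne j}(1-x_iy_j)$. Put
\[
I_j=\int_0^1\prod_{i\ne j}(1-x_iy)\,dy,\qquad F(s)=\frac{1-e^{-s}}s,\qquad\kappa=\prod_j\frac{I_j}{F(s)} .
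\]
Under $\mathbf x=s\mathbf V$, Lebesgue measure becomes $\frac{s^{n-1}}{(n-1)!}ds$ times the law of $\mathbf V$. This gives \eqref{int}. Since $|(\log F)'(v)|\le2/(1+v)$ and $x_j\le1$, we have $I_j\le F(s-x_j)\le F(s)e^{2x_j/s}$. So $\kappa\le e^2$.

Next, $sI_j=\int_0^s\prod_{i\ne j}(1-V_iv)\,dv$. Under \eqref{V}, the integrand is at most $e^{-v/2}$, and for $v\le\log^2n$ it equals
\begin{equation}\label{dens}
e^{-v}\bigl(1+V_jv-v^2/n+O(n^{-1.3})\bigr).
\end{equation}
For $s\ge\frac12\log n$ we get $I_j/F(s)=1+V_j-2/n+O(n^{-1.3})$. It remains to multiply over $j$.
\end{proof}

Call a stable matching \emph{typical} if it has the properties listed in the next lemma.

\begin{lemma}\label{typ}
The expected number of stable matchings that violate any of the following is negligible.

{\bf (a)} $s\ge\frac12\log n$, and each of $\frac zs$, $\frac{Q}{ns}$, $\frac{z^2}{2n}\sum_jy_j^2$ is $1+O(n^{-\delta})$.

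{\bf (b)} $|\{i:nx_i>az\}|\sim ne^{-a}$, uniformly for $\frac12\log n\le a\le\log n-3\log\log n$.

{\bf (c)} If $M$ is admissible, then $R(M)\sim n^2p/z$.

{\bf (d)} If $t(M)$ is below a given constant, then every man finds, among his first $\log^4n$ choices, a woman who comes after his wife and prefers him to her husband.
\end{lemma}

\begin{proof}
By \eqref{int}, the expected number of all stable matchings is $O(n\log n)$. Those with $s<\frac12\log n$, or violating \eqref{V}, contribute negligibly. Condition on the diagonal matching being stable and on $\mathbf x$. The variables $sy_j$ are then independent, with densities proportional to the integrand estimated in \eqref{dens}. Their first two moments are $1+O(n^{-\delta})$ and $2+O(n^{-\delta})$, and q.s.\ they are below $\log^2n$. Hoeffding's inequality gives the claims on $z$ and $\sum y_j^2$. Hence q.s.\ $nx_i/z=E_i(1+O(n^{-\delta}))$, and (b) follows from Chernoff's bound, as $ne^{-a}\ge\log^3n$.

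Given $\mathbf y$ as well, the points $(X_{ij},Y_{ij})$, $i\ne j$, are independent and uniform on $[0,1]^2\setminus([0,x_i]\times[0,y_j])$. So $Q-n$ and $R-n$ are sums of independent indicators, with means
\[
\sum_{i\ne j}\frac{x_i(1-y_j)}{1-x_iy_j}=ns(1+O(n^{-\delta}))-n,\quad
\sum_{i\ne j}\frac{y_j(p-x_i)}{1-x_iy_j}=\frac{n^2p}z(1+O(n^{-\delta}))-n .
\]
(For the second we used $s\le np$.) Chernoff's bound completes (a) and (c).

In (d), $z=O(\log n)$ and $nx_i=O(\log^3n)$. So q.s.\ only $O(\log^3n)$ women have $X_{ij}\le x_i+n^{-1}\log^3n$, and q.s.\ one of them has $Y_{ij}<y_j$.
\end{proof}

\begin{theorem}\label{mean}
Uniformly in $p$, and up to a negligible additive term,
\begin{equation}\label{ES}
\E[S_n]=\bigl(1+O(n^{-\delta})\bigr)\frac ne\int_1^n\exp\bigl(-ne^{-s}-ne^{-np/s}\bigr)\frac{ds}s .
\end{equation}
Consequently: {\bf (i)} if $\theta\ge0$, then $\E[S_n]=\frac ne(\theta+o(1))$; {\bf (ii)} if
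\[
2ne^{-\sqrt{np}}-\log n+\tfrac32\log\log n\to x\in[-\infty,\infty],
\]
then $\E[S_n]\to\sqrt{2\pi}\,e^{-1-x}$.
\end{theorem}

Thus $\E[S_n]$ passes from $0$ to $\infty$ at $\sqrt{np}=\log n-\log\log n+\log2+o(1)$.

\begin{proof}
Apply \eqref{int} to the indicator of $\max x_i\le p$. Up to negligible terms, $\PP(\max V_i\le p/s)$ lies between the two numbers $(1-e^{-(1\pm n^{-1/3})np/s})^n$. If $\min(s,np/s)\le\frac34\log n$, the contributions to both \eqref{int} and \eqref{ES} are therefore negligible. Otherwise these two numbers are $(1+O(n^{-\delta}))\exp(-ne^{-np/s})$, and $(1-e^{-s})^n=(1+O(n^{-\delta}))\exp(-ne^{-s})$. This proves \eqref{ES}.

For fixed $\gamma>0$, the exponential in \eqref{ES} is $1-O(n^{-\gamma})$ if $\min(s,np/s)\ge(1+\gamma)\log n$. It is negligible if $\min(s,np/s)\le(1-\gamma)\log n$. This gives (i).

In (ii) we may take $x$ finite, since $S_n$ increases with $p$. Put $\lambda=ne^{-\sqrt{np}}\sim\frac12\log n$ and $s=\sqrt{np}+v$. The exponent is $-\lambda(e^{-v}+e^{v-v^2/s})$. For $|v|\le\log^{-0.4}n$ it equals $-2\lambda-\lambda v^2+o(1)$. It is at most $-2\lambda-\lambda v^2/2$ for $|v|\le1$, and at most $-2.4\lambda$ for $|v|\ge1$. So the integral is asymptotic to $e^{-2\lambda}\sqrt{\pi/\lambda}/\log n$, which gives (ii).
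\end{proof}

\subsection{The limit measure.}
Let $\psi(x)=\min(|x|,x^2)$, and let $J$ denote a bounded interval of length $|J|>0$.

\begin{lemma}\label{casc}
{\bf (a)} $\int_Jw_K\to\mu(J)$ in $L^1$. Further, $\E\mu(J)=|J|$, $\E[\mu(J)^2]=\infty$, and $\mu(J)>0$ almost surely.

{\bf (b)} $\E\bigl|\mu(J)/|J|-1\bigr|\to0$ as $|J|\to\infty$, and $\E\psi(\mu(J))=O(|J|^{19/18})$ as $|J|\to0$. In particular, $\mu$ has no atoms.

{\bf (c)} As $h\to\infty$, $\bigl(\log\mu[0,e^{-h}]+(2-\log2)h\bigr)/(\sqrt h\log2)\Rightarrow\mathcal N(0,1)$.

{\bf (d)} As $\gamma\to0$, $\mu[(1-\gamma)t,(1+\gamma)t]/\mu[0,t]\to0$ in probability, uniformly for bounded $t>0$.
\end{lemma}

\begin{proof}
The factors $\xi_\ell(t)=2^{C_\ell(t)}e^{-1/\ell}$ have mean $1$, and
\[
\E|\xi_\ell-1|\le\tfrac2\ell,\qquad\E\xi_\ell^{3/2}\le e^{1/(3\ell)},\qquad\E[\xi_\ell(t)\xi_\ell(t')]=\exp\bigl(e^{-2\ell|t-t'|}/\ell\bigr).
\]
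Fix $K\ge1$ and $A\ge1$, and let $W_\ell=\prod_{K<k<\ell}\xi_k$. The martingale $\int_JW_\ell$ has increments $\int_JW_\ell(\xi_\ell-1)$, $\ell>K$. Split the integrand according to whether or not $W_\ell(t)>A(\ell/K)^{5/6}$. Since $\E W_\ell^{3/2}\le(\ell/K)^{1/3}$, the first part has $L^1$ norm at most $\frac2\ell|J|A^{-1/2}(\ell/K)^{-1/12}$. The second parts are orthogonal, with variances at most $A(\ell/K)^{5/6}\frac2\ell|J|\min(|J|,1/\ell)$.

Summing over $\ell$, we see that the martingale converges in $L^1$. Its limit is $\mu_K(J)=|J|+U+U'$, where
\[
\E|U|=O(|J|A^{-1/2}),\qquad\E[U'^2]=O\bigl(A|J|K^{-1}\min(1,K|J|)^{1/6}\bigr).
\]
If $K|J|\ge1$, the choice $A=(K|J|)^{1/2}$ gives
\begin{equation}\label{tail}
\E\bigl|\mu_K(J)/|J|-1\bigr|=O\bigl((K|J|)^{-1/4}\bigr).
\end{equation}
Since $\mu_1=\mu$, this proves the first claim in (b). For the second, take $K=1$ and $A=|J|^{-1/9}$.

The mass $\mu(J)$ lies between $\mu_K(J)\inf_Jw_K$ and $\mu_K(J)\sup_Jw_K$. So $\PP(\mu(J)=0)=\PP(\mu_K(J)=0)$, which tends to $0$ as $K\to\infty$. Also
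\begin{equation}\label{pair}
\E[w_K(0)w_K(t)]\uparrow\frac{\exp(-e^{-2|t|})}{1-e^{-2|t|}},
\end{equation}
which is not integrable at $0$. By Jensen's inequality, $\E[\mu(J)^2]=\infty$. This completes (a).

For (c) and (d), take $K=\lceil\beta/t\rceil$, with $\beta$ a large constant. The expected number of jumps of $w_K$ in $[0,2t]$ is at most $8Kt=O(\beta)$, and each jump is by a factor $2^{\pm1}$. Together with \eqref{tail}, this shows that, with probability $1-O(\beta^{-1/4})$, both $\mu[0,t]/t$ and $\sup_{[0,2t]}w_K$ are within a factor $2^{\beta^2}$ of $w_K(0)$. Now (d) follows from $\E\mu_K(J)=|J|$ and Markov's inequality. Part (c) follows because $\sum_{\ell\le K}C_\ell(0)$ is Poisson with mean $\sum_{\ell=2}^K1/\ell=h+O(\log\beta)$ when $t=e^{-h}$.
\end{proof}

\subsection{Stable matchings above a given one.}
We use the following facts from Irving and Leather \cite{Irv} and Gusfield and Irving \cite{Gus}. Write $M\le M'$ if every man likes his wife in $M$ at least as well as his wife in $M'$. Then $y_j(M')\le y_j(M)$ for all $j$. The stable matchings form a lattice: $M\wedge M'$ gives each man the better of his two wives, and $M\vee M'$ the worse.

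The \emph{pointer} of a man at $M$ is the first woman after his wife who prefers him to her husband. A cycle $\rho$ of the map sending a man to his pointer's husband is a \emph{rotation exposed at} $M$. \emph{Eliminating} $\rho$, i.e.\ moving its men to their pointers, gives a stable matching $M/\rho$. If $M'\ge M$, then either $M'\ge M/\rho$, or $\rho$ is exposed at $M'$ with the same couples. If $M'>M$, then $M'\ge M/\rho$ for some $\rho$ exposed at $M$.

Fix $T\ge3$ and a large constant $B$, and set
\[
D=2\lceil\log^4n\rceil,\qquad\eta=\log^{-B}n,\qquad L=\lceil D^8/\eta\rceil,\qquad\eps=\eta^{1/60}.
\]
The symbol $\tO$ hides a power of $\log n$ whose exponent \emph{does not depend on} $B$. A matching is \emph{bounded} if every wife has rank at most $D$. A rotation is \emph{short} if it has at most $L$ men.

We view the list of man $i$ as a sequence of entries $(j,v)$, where $v=Y_{ij}$ is the \emph{value}. An entry is \emph{acceptable} if $v<y_j$. A \emph{state} consists of a stable matching $M$, a revealed initial segment of each list, and a possibly empty \emph{path} of distinct men $i_0,\dots,i_k$, such that:
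\begin{itemize}
\item the segment of a man off the path ends with his wife;
\item for $l<k$, the segment of $i_l$ ends with his pointer, who is the wife of $i_{l+1}$;
\item the segment of $i_k$ contains his wife but not his pointer.
\end{itemize}
The wives of $i_0,\dots,i_k$ are the \emph{path women}. The state is \emph{regular} if the segments have length at most $D/2$, the path has at most $2n^{0.9}$ men, $-1\le t(M)\le T+3$, and $\frac{z^2}n\sum y_j^2=2+O(n^{-\delta})$.

In this subsection all probabilities are conditioned on a state. Following \cite{Wil,Knu}, we continue each list by independent \emph{draws} $(j,v)$, uniform on $[n]\times[0,1]$. A draw is \emph{void} if $j$ occurs earlier in that list. Deleting the void draws gives the true list.

For the moment, keep the void draws. An \emph{extension} is a choice of a final entry for each man, at or after his wife's entry, with two properties. The final entries name distinct women. Each of them has the smallest value among all entries, up to the final ones, that name the same woman. The \emph{size} of an extension is the number of draws it uses. An extension without void draws is a stable matching $M'\ge M$.

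Extensions have a simple encoding. Take a collection of $m\ge1$ draws, not yet assigned to men. If some path woman is named by an acceptable draw, let the wife of $i_l$ be the first such woman. Let $i_l,\dots,i_{k-1}$ \emph{hold} their pointers, at the values of those entries, and let $i_k$ hold the wife of $i_l$, at her old value. All other men hold their wives. A draw is a \emph{winner} if its value is below the held value of its woman, and below the values of all other draws that name her. The holders of the winners' women are \emph{displaced}.

\begin{lemma}\label{code}
Take a sequence of $m$ independent draws. If the last one is a winner, cut the sequence after each winner, and deal the resulting strings uniformly at random to the displaced men, one each. The outcome is an extension of size $m$. Its sub-probability distribution is the mean measure of the set of all extensions of size $m$.
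\end{lemma}

\begin{proof}
In an extension, a man goes past his wife's entry if and only if an acceptable entry in use names her. If $i_l$, $l<k$, goes past his wife, then he reaches his pointer, and so $i_{l+1}$ goes past his wife too. The first path man to do so must have lost his wife to a draw. Hence the draws in use determine which path men move, exactly as in the rule above.

The final entry naming a woman is her winner if she has one, and her held entry otherwise. So the men who use draws are the displaced men, and each uses a string whose only winner is its last draw. Conversely, every such assignment of strings is an extension.

Concatenating the strings in the order of the men's labels is therefore a bijection between extensions of size $m$ and sequences that end with a winner. Both sides carry the product measure of $m$ draws. Permuting the strings preserves this measure, the winners and the displaced men, so the strings may be dealt at random.
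\end{proof}

Let $Z(m)$ be the number of bounded stable matchings $M'\ge M$ that use exactly $m$ unrevealed entries of the true lists. Given the true lists, no void draw precedes these $m$ entries with probability at least $(1-D/n)^m$. So, for any property $\mathcal E$ of an unordered collection of $m$ entries,
\begin{equation}\label{crude}
\E\bigl|\{M'\text{ counted by }Z(m),\text{ with new entries in }\mathcal E\}\bigr|\le(1-D/n)^{-m}\,\PP(\mathcal E).
\end{equation}
On the right, $\PP(\mathcal E)$ refers to $m$ independent draws.

To see how $Z(m)$ depends on the short rotations, we need a quantitative form of the method of factorial moments. Norms of measures are total variation norms.

\begin{lemma}\label{pois}
Let $\alpha_k$ be the factorial moment measures of a finite random set $\Pi$ under a finite measure of total mass $\alpha_0$. Suppose that $\nu$ is a diffuse measure, $\|\nu\|=O(\log\log n)$, and $\|\alpha_k-\nu^{\otimes k}\|\le n^{-\delta}(1+\|\nu\|)^k$ for $0\le k\le q:=\lceil\log n\rceil$. Then the distribution of $\Pi$ is within $O(n^{-\delta/2})$ of that of the Poisson process with intensity $\nu$.
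\end{lemma}

\begin{proof}
Let $|f|\le1$ and $\partial_Af=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}f(A')$. Then $f(\Pi)=\sum_{A\subseteq\Pi}\partial_Af$ and $|\partial_Af|\le2^{|A|}$. Order $\Pi$, and group the sets with $|A|\ge q$ by their last $q$ elements. Each group sums to a $q$-th difference of $f$, so these sets contribute at most $2^q\binom{|\Pi|}q$ in absolute value. Hence the two integrals of $f$ differ by at most $n^{-\delta}e^{2+2\|\nu\|}+3(2+2\|\nu\|)^q/q!$.
\end{proof}

Fix a regular state. The \emph{target} of a man off the path is the woman named by his first acceptable draw, void or not. The targets are independent, and equal $j$ with probability $zy_j/n$. By a \emph{cycle} we mean a cycle of at most $L$ men, all off the path, of the map sending a man to his target's husband. We record it together with its men's draws up to their targets. A cycle of length one is a \emph{loop}.

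Let $\alpha$ be the mean measure of the set of cycles, and let $\Pi^\circ$ be the set of cycles other than loops. Let $\Pi^*$ be a Poisson process whose intensity is $\alpha$ restricted to lengths at least $2$. Finally, let $\Pi$ be the set of short rotations exposed at $M$, each recorded with its men's entries after their wives and up to their pointers. Write $\overline M$ for the result of eliminating all of $\Pi$.

\begin{lemma}\label{cyc}
{\bf (a)} The cycles of length $\ell$ have $\alpha$-mass $(1-O(n^{-\delta}))/\ell\le1/\ell$. The law of $\Pi^\circ$ is within $O(n^{-\delta})$ of that of $\Pi^*$.

{\bf (b)} With probability $1-O(n^{-\delta})$, we have $\Pi=\Pi^\circ$, and every stable $M'\ge M$ that differs from $M$ on at most $L$ men satisfies $M'\le\overline M$.
\end{lemma}

\begin{proof}
{\bf (a)} The mass is $1/\ell$ times the probability that $\ell$ independent targets are distinct and avoid the path women. Different men have independent draws, so the $k$-th factorial moment measure is $\alpha^{\otimes k}$ restricted to tuples of disjoint cycles. The cycles through a given man have mass at most $Lz/n$, so the intersecting pairs have mass at most $L^2z^2/n$. Lemma \ref{pois} applies. We also get
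\begin{equation}\label{mgf}
\E\bigl[(1+a)^{|\Pi^\circ|}\bigr]\le L^a,\qquad a\ge0 .
\end{equation}

{\bf (b)} A target, or an unrevealed pointer, is a given woman with probability $O(z/n)$. Follow either map from a given man, revealing the draws as needed. We see that he lies on a cycle of that map, of length in $[2,L]$, with probability $O(L^2z/n)$. For a man off the path this holds even given his own draws, since the revealed pointers lead only to path women.

A rotation that meets the path contains its last man. Any other element of $\Pi\triangle\Pi^\circ$ contains a man with a void draw before his pointer, and the expected number of such men is $\tO(1)$. Hence $\PP(\Pi\ne\Pi^\circ)=O(n^{-\delta})$.

Next we show that, with probability $1-O(n^{-\delta})$, no short rotation is exposed at $\overline M$. Such a rotation is not exposed at $M$, so it contains a man whose pointer at $M$ is a woman of $\Pi$. Let $A$ be a set of at most $\log n$ disjoint cycles without void draws, and condition on $A\subseteq\Pi^\circ$. All other draws remain independent. The expected number of men whose pointers at $M$ are women of $A$ is $\tO(L)$. By the bound above, applied at $M/A$, one of them lies on a short rotation exposed at $M/A$ with probability $\tO(L^3/n)$. Summing over $A$ costs a factor $\E[2^{|\Pi^\circ|}]\le L$, and q.s.\ $|\Pi^\circ|\le\log n$ by the factorial moment bound. This proves the claim.

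If $M'\not\le\overline M$, then $M'\vee\overline M>\overline M$, and these two matchings differ on at most $L$ men. So a short rotation would be exposed at $\overline M$.
\end{proof}

For a set of cycles with $c_\ell$ members of length $\ell$, define
\[
g_\Delta=\prod_{\ell=2}^L\bigl(1+e^{-2\ell\Delta}\bigr)^{c_\ell}\exp\bigl(-e^{-2\ell\Delta}/\ell\bigr).
\]
In the model \eqref{mu}, this is the conditional mean of $w_L(t+\Delta)$, given the past up to time $t$ and $C_\ell(t)=c_\ell$. The next lemma is the key step: the same function appears in the market.

\begin{lemma}\label{key}
Let the state be regular, $n^{0.4}\le m\le\eta nD$, and $|\Delta-\frac m{nz}|\le\frac1n$. Uniformly over functions $f$ with $|f|\le1$,
\[
\E\bigl[Z(m)f(\Pi^\circ)\bigr]=\frac1{ez}\,\E\bigl[g_\Delta(\Pi^*)f(\Pi^*)\bigr]+\tO(\eta^{1/2}).
\]
\end{lemma}

\begin{proof}
In an extension, either all men of a cycle reach their targets, or none of them uses a draw. Call the cycle \emph{moved} or \emph{frozen} accordingly. Let $Z^\circ$ count the extensions of size $m$ with no moved loop.

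{\bf (i)} We first show that $\E|Z(m)-Z^\circ|=\tO(\eta)$. Both variables count the bounded extensions without void draws. As in \eqref{crude}, the rest of $Z(m)$ has mean at most $(1-D/n)^{-m}-1=\tO(\eta)$. For the rest of $Z^\circ$ we use Lemma \ref{code}.

Condition on the draws outside a block of $D/2$ consecutive ones. The women who are neither path women nor named outside the block have total value at least $n/z-m-2n^{0.9}\ge n/(2z)$. An acceptable draw naming one of them puts a winner into the block. So q.s.\ every block contains a winner. Then the extension is bounded and has at least $m/D$ strings, and a given string goes to a given man with probability at most $D/m$. A void draw can arise in three ways.

First, a woman may be named twice in one string. This has probability at most $mD/n$.

Second, a man displaced by the winner at position $a$ may receive a draw, at a position $b\ne a$, that names a woman from his revealed segment. A woman has at most three possible holders, so the expected number of eligible pairs $(a,b)$ is $O(m^2D/n)$. The probability is thus $O(mD^2/n)$.

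Third, a man may receive the string ending with the very winner that displaced him. He then forms a moved loop, unless the string contains a draw that names a path woman or a woman drawn twice. The expected number of such draws is at most $2mn^{-0.1}+m^2/n$. So the exception has probability $O(Dn^{-0.1}+mD/n)$.

All three bounds are $\tO(\eta)$.

{\bf (ii)} Put
\[
\Phi=\frac1n\sum_j\int_0^{y_j}e^{-mv/n}dv=\frac{1+\tO(\eta)}z,\qquad\sigma(\rho)=\exp\Bigl(-\frac mn\sum_{j\in\rho}y_j\Bigr),
\]
the last sum being over the women of the cycle $\rho$. Consider the finite measure $\Phi^{-1}\E\sum(\cdot)$, where the sum is over all extensions of size $m$. We compute the factorial moments, under this measure, of the cycles labelled as moved or frozen.

Condition on the presence of $k\le\lceil\log n\rceil$ disjoint cycles, and prescribe their labels. Outside a negligible mass, they contain at most $n^{0.1}$ draws. Advance the men of the moved cycles to their targets. This changes at most $kL$ of the values $y_j$, and leaves $m'=m-O(n^{0.1})$ draws to be used. Lemma \ref{code} applies to the new configuration, since its proof allows repeated women in a list.

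The remaining prescribed cycles are frozen exactly when no acceptable draw in use names one of their women, and then their men's draws play no role. Let $y$ be the total value of those women. The expected number of extensions with the prescribed labels is the probability that this happens and the last of $m'$ draws is a winner. It equals
\[
\frac1n\sum_j\int_0^{y_j}\Bigl(1-\frac{v+y}n\Bigr)^{m'-1}dv+O(n^{-0.1})=\Phi\Bigl(\prod_{\rho\text{ frozen}}\sigma(\rho)+O(n^{-\delta})\Bigr).
\]
The term $O(n^{-0.1})$ covers the case that the last draw names a woman of the path or of the $k$ cycles.

By Lemma \ref{pois}, the moved and the frozen cycles are, within $O(n^{-\delta})$, independent Poisson processes with intensities $\alpha$ and $\sigma\alpha$. The loops have mass $1-O(n^{-\delta})$. Therefore
\[
\E[Z^\circ f(\Pi^\circ)]=e^{-1}\Phi\,\E f(\Pi_\sigma)+O(n^{-\delta}),
\]
where $\Pi_\sigma$ is Poisson with intensity $(1+\sigma)\alpha$ on the cycles of length at least $2$.

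{\bf (iii)} Let $\sigma_0(\rho)=e^{-2\ell\Delta}$ for $\rho$ of length $\ell$. For a random target $j$, the variable $zy_j$ has mean $2+O(n^{-\delta})$ and variance at most $z^2$. Hence
\[
\int(\sigma-\sigma_0)^2d\alpha=O\Bigl(\sum_{\ell\le L}\ell^{-1}\Delta^2\ell z^2+n^{-\delta}\Bigr)=\tO(L\eta^2)=\tO(\eta).
\]
The chi-square divergence of $\Pi_\sigma$ from $\Pi_{\sigma_0}$ is at most $\exp\bigl(\int(\sigma-\sigma_0)^2d\alpha\bigr)-1$. So their laws are within $\tO(\eta^{1/2})$. Finally, the density of $\Pi_{\sigma_0}$ with respect to $\Pi^*$ is $(1+O(n^{-\delta}))g_\Delta$.
\end{proof}

\subsection{Stable matchings with nearby ranks.}
To pass from conditional means to actual counts, we must show that a short time interval rarely carries many matchings. Note that whether given initial segments end in a stable matching depends on those segments only. So the conditional estimates above, with an empty path, may be summed over all stable $M$.

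For stable $M,M'$ put $M^-=M\wedge M'$, $M^+=M\vee M'$ and $m_\pm=|Q(M^\pm)-Q(M)|$. The triple $(M^-,M,M^+)$ determines $M'$, and $m_+-m_-=Q(M')-Q(M)$.

\begin{lemma}\label{comp}
The expected number of pairs of bounded stable matchings with $m_+m_->nD^8$ is negligible.
\end{lemma}

\begin{proof}
Since $m_\pm\le nD$, we have $m_-\ge D^7$. We count the triples by choosing $M^-$ and $m_\pm$, and applying \eqref{crude} twice. Each factor $(1-D/n)^{-m_\pm}$ is at most $e^{2D^2}$.

Let $W$ be the set of women whose husbands in $M^-$ and $M$ differ, so that $|W|\ge m_-/D$. Suppose that $\sum_{j\in W}y_j(M)\le m_-D^{-5}$. Then at least $m_-/(2D)$ of the $m_-$ entries leading from $M^-$ to $M$ have values at most $2D^{-4}$. For independent draws, this has probability at most $(4eD^{-3})^{m_-/(2D)}\le e^{-D^6}$.

Suppose that the sum is larger. The women of $W$ have the same husbands in $M$ and $M^+$, so none of the $m_+$ further entries is an acceptable entry naming one of them. For independent draws, this has probability at most $\exp(-m_+m_-/(nD^5))\le e^{-D^3}$.

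The total is $O\bigl(n\log n\,(nD)^2e^{4D^2-D^3}\bigr)$.
\end{proof}

Call a stable $M$ \emph{crowded} if $t(M)\le T+2$ and at least $\eps n$ bounded stable matchings $M'$ satisfy $0\le Q(M')-Q(M)\le\eta n\log^2n$.

\begin{lemma}\label{crowd}
If $B$ is large enough, the expected number of crowded matchings is $\tO(\eps n)$.
\end{lemma}

\begin{proof}
We discard several classes of matchings $M$, each of expected size $\tO(\eps n)$, and show that the rest are not crowded. First discard the atypical ones and those occurring in a pair from Lemma \ref{comp}. For each relevant $M'$ we then have $m_-\le m_+$ and $m_+m_-\le nD^8$, whence $m_+\le2\eta n\log^2n$.

Let $k$ run over the powers of $2$ up to $\eta nD/2$. Let $U_\pm(k)$ count the bounded stable matchings above, respectively below, $M$ whose total rank is within $k$ of $Q(M)$. By \eqref{crude}, $\E\sum_MU_\pm(k)=\tO(nk)$, the sum being over bounded $M$. Discard $M$ if $U_+(k)>k/\eps$ or $U_-(k)>k/\eps$ for some $k$.

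Consider the regular state given by $M$, and the event $\mathcal B=\{|\Pi^\circ|\le\frac43\log\frac1\eta\}$. By \eqref{mgf},
\[
\PP(\mathcal B^c)\le L^{1/3}\eta^{\frac43\log\frac43}=\tO(\eps^3).
\]
For a set of at most $\frac43\log\frac1\eta$ cycles and $\Delta\le\eta D$, we have $g_\Delta=\tO(\eta^{1-\frac43\log2})=\tO(\eps^4)$. So Lemma \ref{key} gives $\E[Z(m);\mathcal B]=\tO(\eps^4)$. By Markov's inequality, we may also discard $M$ if $\sum_{k\le m<2k}Z(m)>k\eps^3$ for some $k\ge n^{0.4}$.

For a remaining $M$, the number of possible pairs $(M^-,M^+)$ is at most
\[
O(n^{0.8}\eps^{-2})+\sum_{k\ge n^{0.4}}k\eps^3\cdot\frac{2nD^8}{k\eps}=\tO(\eps^2n).
\]
This is less than $\eps n$ if $B$ is large.
\end{proof}

\subsection{The proposal algorithm, continued through the lattice.}
A \emph{query} to a man makes draws for him until one is non-void and acceptable. That draw is the \emph{answer}.

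In the first stage we run the algorithm of \cite{Mac} by queries, with $y_j=1$ for a free woman. It ends with the men-optimal matching $M_0$. Put $z_0=z(M_0)$ and $t_0=t(M_0)$.

In the second stage we find rotations as in Gusfield \cite{Gu2}, maintaining a state. If the path is empty, start it with a man not used as a start before. Query the last man of the path. If the husband of the woman in his answer is off the path, append that husband. Otherwise a rotation has closed. Eliminate it and remove its men from the path; if the latest answer of the new last man is still acceptable, append that woman's new husband. The algorithm stops if it cannot proceed.

For $0\le u\le r:=\lceil T/\eta\rceil$, let $\cP_u$ be the first state whose matching $M_u$ has $t(M_u)\ge t_0+u\eta$. Let $\cF_u$ be generated by the draws made until then, and let $\Pi_u$, $\overline M_u$ refer to this state. Call $\cP_u$ \emph{good} if it is regular, $|t_0|\le1$, $t(M_u)=t_0+u\eta+O(n^{-\delta})$, and
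\begin{equation}\label{age}
\frac{\sum_jy_j(M_u)\,\mathbb I\{y_j(M_u)=y_j(M_v)\}}{\sum_jy_j(M_v)}=e^{-2(u-v)\eta}+O(n^{-\delta}),\qquad v\le u .
\end{equation}

\begin{lemma}\label{run}
With probability $1-O(n^{-\delta})$, the following holds. The state $\cP_r$ is reached within $N^*=e^{T+2}n\log n$ draws, all states on the way are regular, and all $\cP_u$ are good. After any number $N$ of draws on the way, $\frac1n\sum y_j^k$ is of exact order $(1+N/n)^{-k}$, $k=1,2$.

Moreover, uniformly in $s\ge0$,
\begin{equation}\label{coupon}
\PP(z_0\le s)=(1-e^{-s})^n+O(n^{-\delta}).
\end{equation}
\end{lemma}

\begin{proof}
The draws, in the order of their use, are independent. The first stage ends at the draw $N_0$ by which every woman has been named. Poissonizing the number of draws gives $\PP(N_0\le ns)=(1-e^{-s})^n+O(n^{-\delta})$. So we may assume that $N_0\le2n\log n$ and that all stable matchings are typical.

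During the first $N^*$ draws, every stable matching we meet has $Q\le N^*$, and hence $t\le T+3$. By Lemma \ref{typ}(d), every query has an answer, and the segments have length at most $D/2$. So q.s.\ at most $D^2$ draws are void. The path empties only when a draw names the first path woman, which q.s.\ happens at most $D$ times.

Q.s.\ only $O(n^{0.85}\log n)$ draws have values below $n^{-0.15}$. Then any $n^{0.9}$ women have total value at least $n^{0.7}$. So, while the path has more than $n^{0.9}$ men, each draw closes a rotation at one of its first $n^{0.9}$ women with probability at least $\frac12n^{-0.3}$. Hence q.s.\ the path never has $2n^{0.9}$ men.

Let $\tilde y_j(N)$ be the least value drawn for woman $j$ in the first $N$ draws, or $1$ if there is none. The current $y_j$ equals $\tilde y_j(N)$ unless $j$ is a path woman or was named by a void draw. By the bounded differences inequality, q.s.\ for all $N\le N'\le N^*$ the averages over $j$ of
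\[
\tilde y_j(N),\qquad\tilde y_j(N)^2,\qquad\tilde y_j(N')\,\mathbb I\{\tilde y_j(N')=\tilde y_j(N)\}
\]
are within $n^{-0.4}$ of their means. The first two means have the stated orders. For $N\ge\frac13n\log n$, the first and the third are $n/N$ and $(N/N')(n/N')$, up to $O(n^{-\delta})$. Thus $z=N/n+O(n^{-\delta})$ throughout the second stage, and the remaining claims follow.
\end{proof}

\begin{lemma}\label{queue}
The market can be coupled with the processes $C_\ell$, independent of $z_0$, so that with probability $1-O(n^{-\delta})$ the set $\Pi_u$ has exactly $C_\ell(u\eta)$ rotations of length $\ell$, for all $u\le r$ and $2\le\ell\le L$.
\end{lemma}

\begin{proof}
Give $\rho\in\Pi_u$ the type $(\ell,v)$ if it has length $\ell$ and $v$ is the first index with $\rho\in\Pi_v$. Let $\mathbf n_u$ be the vector of counts by type.

Suppose that $\cP_u$ is good. A cycle without void draws was exposed already at $M_v$ exactly when the following holds for each of its men: his first draw that is acceptable at $M_v$ names a woman whose value has not changed since. For one man, this event has probability \eqref{age}. So the cycles of length $\ell$ with this property have mass $e^{-2\ell(u-v)\eta}/\ell+O(n^{-\delta})$. The main term is the mean number of customers of kind $\ell$ present at both $v\eta$ and $u\eta$. By Lemma \ref{cyc}, given $\cF_u$, the law of $\mathbf n_u$ is within $O(n^{-\delta})$ of a product Poisson law $\mathrm{Poi}(\mathbf a_u)$, with the same means as for the customers.

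Write $\mathbf n_u=\mathbf d_u+\mathbf n'_{u+1}$. Here $\mathbf d_u$ counts the members of $\Pi_u$ eliminated on the way to $\cP_{u+1}$, and $\mathbf n'_{u+1}$ is the part of $\mathbf n_{u+1}$ with $v\le u$. The vector $\mathbf d_u$ is $\cF_{u+1}$-measurable. Given $\cF_{u+1}$, the vector $\mathbf n'_{u+1}$ is nearly $\mathrm{Poi}(\mathbf b_u)$, with deterministic $\mathbf b_u\le\mathbf a_u$. Hence
\[
\E\bigl\|\mathrm{Law}(\mathbf d_u\mid\cF_u)*\mathrm{Poi}(\mathbf b_u)-\mathrm{Poi}(\mathbf a_u)\bigr\|=O(n^{-\delta}).
\]
Replacing $\mathbf b_u$ by $-\mathbf b_u$ in the formula for $\mathrm{Poi}(\mathbf b_u)$ gives a convolution inverse. It is a signed measure of norm $\exp(2\|\mathbf b_u\|_1)\le L^2$. So $\mathrm{Law}(\mathbf d_u\mid\cF_u)$ is within $O(n^{-\delta})$ of $\mathrm{Poi}(\mathbf a_u-\mathbf b_u)$, on average.

Consequently $\mathbf d_0,\dots,\mathbf d_{r-1},\mathbf n_r$ are, within $O(n^{-\delta})$, independent Poisson vectors, independent of $\cF_0$. For the customers this holds exactly, with the same means. These vectors determine all the $\mathbf n_u$.
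\end{proof}

We carry out this coupling using only $z_0$, the rotation counts and extra randomness. Let $J_u=((u+1)\eta,(u+2)\eta]$. For $u\le r-3$ and $\cP_u$ good, let $\cZ_u$ be the set of matchings counted at $\cP_u$ by the $Z(m)$ with
\[
\eta+2\eta^2\le\frac m{nz(M_u)}\le2\eta .
\]
If $\cP_u$ is not good, let $\cZ_u$ be empty. Put $Z_u=\frac en|\cZ_u|$.

A matching $M\in\cZ_u$ has $Q(M)=Q(M_u)+m+O(n^{0.9}D)$. So, if $M$ and $M_u$ are typical, then $t(M)-t_0\in J_u$. We add to the definition of a good state the requirement $Q(M_u)=nz(M_u)(1+O(n^{-\delta}))$, which holds q.s. Then every typical matching in $\cZ_u$ has $t(M)-t_0\in J_u$, and in particular lies in no other $\cZ_v$.

\begin{lemma}\label{count}
If $B$ is large enough, then whp the following holds.

{\bf (a)} $M_u\le M\le\overline M_{u+3}$ for all $u$ and all $M\in\cZ_u$.

{\bf (b)} $Z_u\le\log^{-2}n$ for all $u$, and $\bigl|\sum_{u<v}Z_u-\mu[0,v\eta]\bigr|\le\log^{-2}n$ for all $v\le r-2$.

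{\bf (c)} At most $n\log^{-2}n$ stable matchings with $t(M)\le T-1$ lie outside $\bigcup_u\cZ_u$.
\end{lemma}

\begin{proof}
{\bf (a)} Apply Lemma \ref{comp} with $M'=M_{u+3}$. We have $m_+\ge Q(M')-Q(M)\ge\eta n$, so $m_-\le L$. Since $m_-=Q(M\vee M')-Q(M')$, the matching $M\vee M'$ differs from $M'$ on at most $L$ men. By Lemma \ref{cyc}(b), (a) holds with probability $1-O(n^{-\delta})$.

{\bf (b)} We use a martingale bound. Let $\zeta_u\ge0$ be $\cG_{u+3}$-measurable, for some filtration $(\cG_u)$, and let $\Sigma=\sum_u\E\psi(\zeta_u)$. Then
\begin{equation}\label{doob}
\E\max_v\Bigl|\sum_{u<v}\bigl(\zeta_u-\E[\zeta_u\mid\cG_u]\bigr)\Bigr|=O\bigl(\Sigma+\sqrt\Sigma\bigr).
\end{equation}
Indeed, the parts $\zeta_u\mathbb I\{\zeta_u>1\}$ contribute at most $2\Sigma$. For the other parts, split the indices modulo $3$ and apply Doob's $L^2$ inequality.

If $|\cZ_u|\ge2\eps n$, then the typical matchings in the half of $\cZ_u$ with the smallest $Q$ are crowded. Also $\sum_u\E Z_u=\tO(1)$. So Lemmas \ref{crowd} and \ref{casc}(b) give
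\begin{equation}\label{psi}
\sum_u\E\psi(Z_u)=\tO(\eps),\qquad\sum_u\E\psi(\mu(J_u))=O(\eta^{1/18}).
\end{equation}
For large $B$, whp all $Z_u$ and all $\mu[v\eta,(v+1)\eta]$, $v\le r$, are therefore below $\log^{-3}n$.

Let $\cG_u$ be generated by $\cF_u$ and $\Pi_u$. This is a filtration. Indeed, a member of $\Pi_u$ is either eliminated on the way to $\cP_{u+1}$ or belongs to $\Pi_{u+1}$, and its recorded entries tell whether it was exposed at $M_u$. Put
\[
\zeta_u=1\wedge\tfrac en\bigl|\{M\in\cZ_u:M\le\overline M_{u+3}\}\bigr|,
\]
with $\zeta_u=0$ if $\cP_{u+3}$ is not reached. This variable is $\cG_{u+3}$-measurable. By (a), it equals $1\wedge Z_u$ with probability $1-O(n^{-\delta})$.

Let $\hat g=\int_\eta^{2\eta}g_\Delta\,d\Delta$. Summing Lemma \ref{key} over $m$, we get for a good $\cP_u$ and $|f|\le1$
\begin{equation}\label{cond}
\E[Z_uf(\Pi_u^\circ)\mid\cF_u]=\E[\hat g(\Pi^*)f(\Pi^*)]+\tO(\eta^{3/2}).
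\end{equation}
Evaluated at the counts $C_\ell(u\eta)$, the function $\hat g$ is the conditional mean of $\mu(J_u)$ given the customers' past up to time $u\eta$. More precisely, the kinds $\ell>L$ cause an $L^1$ error $O(\sum_{\ell>L}e^{-2\ell\eta}/\ell)$, which is negligible. By Jensen's inequality and $(x-1)^+\le\psi(x)$,
\[
\E(\hat g(\Pi^*)-1)^+\le\E\psi(\mu(J_u))+O(n^{-\delta}).
\]
So we may truncate $Z_u$ and $\hat g$ at $1$ in \eqref{cond}, at a total cost bounded by \eqref{psi}. Both sides then involve bounded variables, and Lemma \ref{cyc} allows us to replace $\Pi_u^\circ$ and $\Pi^*$ by $\Pi_u$. Taking the supremum over $f$ for each state, we obtain
\[
\sum_u\E\bigl|\E[\zeta_u\mid\cG_u]-1\wedge\hat g(\Pi_u)\bigr|=\tO(\eps).
\]
Apply \eqref{doob} to the $\zeta_u$, and also to the $\mu(J_u)$ with the customers' own filtration. By Lemma \ref{queue}, whp both $\sum_{u<v}Z_u$ and $\sum_{u<v}\mu(J_u)$ are within $\tO(\eps^{1/2})$ of $\sum_{u<v}1\wedge\hat g(\Pi_u)$, for all $v$. This proves (b).

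{\bf (c)} By Lemmas \ref{first} and \ref{typ}(a), and then by \eqref{coupon}, up to errors $O(n^{-\delta})$,
\[
\frac en\,\E\bigl|\{M:t(M)\le T-1\}\bigr|=\int_1^{e^{T-1}\log n}(1-e^{-s})^n\frac{ds}s=\E(T-1-t_0)^+ .
\]
By \eqref{cond} with $f=1$, we have $\E[Z_u\mid\cF_u]=\eta+\tO(\eta^{3/2})$ for a good state. So the sum of the $Z_u$ with $t_0+(u+2)\eta\le T-1$ has the same mean, up to $\tO(\eta^{1/2})$. The matchings missed by these sets thus have expected number $\tO(n\eta^{1/2})$, and Markov's inequality gives (c).
\end{proof}

\subsection{Where admissibility ends.}
The algorithm has used only the order of the $X_{ij}$ in each row. We now find when $M_u$ ceases to be admissible, and show that this time is asymptotically independent of the short rotations.

After reaching $\cP_r$, query once more every man whose pointer is not revealed. Let $\mathcal A$ be generated by the sequence of all answers, without the other draws. It determines the order of the queries, the matchings $M_u$ with their values $y_j$, the eliminated rotations, and those exposed at $M_r$.

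Call a man \emph{special} if he belongs to a short rotation that was eliminated or is exposed at $M_r$. Let $\mathcal H$ be generated by $\mathcal A$ and the special men's rows of $X$ and $Y$. Then $z_0$ and all the $\Pi_u$ are $\mathcal H$-measurable.

\begin{lemma}\label{end}
Let $\frac12\log^2n\le np=O(\log^2n)$. Whp, $\overline M_u$ is admissible for every $u\le r$ for which $M_u$ is. For any index $u\le r$ that is a function of $z_0$,
\[
\PP(M_u\text{ is admissible}\mid\mathcal H)-\exp\bigl(-ne^{-np/z(M_u)}\bigr)\to0\quad\text{in probability}.
\]
\end{lemma}

\begin{proof}
{\bf (i)} Let $q_i$ be the number of queries to man $i$. We claim that
\begin{equation}\label{quer}
\PP(q_i\ge k,\text{ and the event of Lemma \ref{run} holds})\le(\log n)^{-0.4k},\quad k\ge\log^{0.9}n .
\end{equation}
To prove it, stop the algorithm as soon as an estimate of that lemma fails. Set aside the man's first query, the query that starts a path with him, and the final one. Any other query follows an answer $(j,v)$ of his such that either $j$ was a path woman when he named her, or a later draw has named $j$ with a smaller value.

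Put $\gamma=\log^{-1/2}n$. Call an answer, given at draw $N$, \emph{brief} if it names a path woman, or if it is beaten in this way within $\gamma(n+N)$ draws and before his next query. The conditional mean of $v$ is $O(\sum y_j^2/\sum y_j)=O(n/(n+N))$. So each answer is brief with conditional probability $O(\gamma)$.

The quantity $\log(n+N)$ grows by $O(\log\log n)$ in all. So only $O(\gamma^{-1}\log\log n)=o(k)$ of his answers are not brief. The probability in \eqref{quer} is thus at most $2^kO(\gamma)^{k-o(k)}$, as claimed.

In particular, whp $\max q_i\le3\log n/\log\log n$. Also, a draw closes a short rotation with probability at most $L/n$, and whp $|\Pi_r|\le\log n$. So whp there are $n^{o(1)}$ special men. We assume these two bounds, and $z(M_r)=O(\log n)$; all three are determined by $\mathcal A$.

{\bf (ii)} Given $\mathcal A$, the rows of different men are independent, because each answer constrains one row only. Fix a man. Let $e_1,\dots,e_{q_i}$ be the successive increments of $nX$ along his answers, and let $y^{(l)}$ be the women's values at his $l$-th query. A woman who is not among his answers must have been unacceptable when he passed her, if he did. Hence the conditional density of the increments is proportional to
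\[
{\prod_j}'\Bigl(1-\frac1n\sum_le_ly_j^{(l)}\Bigr),\qquad e_l>0,\quad\sum_le_l\le n,
\]
where the prime omits the women in his answers.

The product is at most $\exp(-\sum_l\lambda_le_l)$, where $\lambda_l=\frac1n\sum_j'y_j^{(l)}$. It is asymptotic to this bound when $\sum e_l\le n^{1/3}$. So, up to factors $1+o(1)$ and negligible terms, we may compute probabilities as if the $e_l$ were independent exponentials with rates $\lambda_l$.

A sum of at most $q$ independent exponentials with rates at least $1$ exceeds $a\ge q$ with probability at most
\begin{equation}\label{gam}
e^{-a}(ea/q)^q .
\end{equation}
All the $1/\lambda_l$ are $O(\log n)$, and $q_i=o(\log n)$. So a given man has an inadmissible answer with conditional probability $O(n^{-\delta})$, and whp no special man has one. The new couples of $\overline M_u$ are answers of special men. This proves the first assertion.

{\bf (iii)} Let $z=z(M_u)$, and put
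\[
P_i(a)=\PP\bigl(nx_i(M_u)>az\mid\mathcal A\bigr),\qquad\Lambda(a)=\sum_iP_i(a).
\]
Let $a=\log n+O(1)$ and $b=4\log\log n$. The count in Lemma \ref{typ}(b) is, given $\mathcal A$, a sum of independent indicators. So that lemma and Chebyshev's inequality give, in probability,
\begin{equation}\label{known}
\Lambda(a-b)\sim ne^{b-a},\qquad\Lambda(a-2b)\sim ne^{2b-a}.
\end{equation}
We extrapolate from these two points to $a$.

In the approximation of (ii), $nx_i(M_u)/z$ is a sum of $q\le q_i$ independent exponentials with rates at least $1-n^{-1/2}$. Its density has the form $x^{q-1}\varphi(x)$, where $\varphi$ is a positive mixture of functions $e^{-\lambda x}$ with $\lambda\ge1-n^{-1/2}$. Hence $\varphi$ is log-convex, and $\varphi(x)\le(1+o(1))e^{-b}\varphi(x-b)$. Since $q_ib^2/a^2\to0$, integration over $x\ge a$ gives, up to negligible terms,
\begin{align*}
P_i(a-b)^2&\le(1+o(1))\,P_i(a)\,P_i(a-2b),\\
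P_i(a)&\le(1+o(1))\,e^{-b}\Bigl(\frac a{a-b}\Bigr)^{q_i}P_i(a-b).
\end{align*}
The first inequality, Cauchy--Schwarz and \eqref{known} give $\Lambda(a)\ge(1-o(1))ne^{-a}$. By the second, the men with $q_i\le\log^{0.9}n$ contribute at most $(1+o(1))ne^{-a}$ to $\Lambda(a)$. By \eqref{quer} and \eqref{gam}, on the events assumed, the other men's contribution has mean of order at most
\[
\sum_{k\ge\log^{0.9}n}(\log n)^{-0.4k}(3\log^{0.1}n)^k=o(1).
\]
So $\Lambda(a)\sim ne^{-a}$ in probability.

By \eqref{gam}, $\max_iP_i(a)=O(n^{-\delta})$. Hence the product of $1-P_i(a)$ over the men who are not special is $\exp(-ne^{-a})+o(1)$ in probability. By monotonicity this holds uniformly in $a$. Take $a=np/z$.
\end{proof}

\subsection{Likely number of complete stable matchings.}
\subsubsection{Proof of Theorem \ref{main}.}
If $np\le\frac12\log^2n$, then whp $\tau=0$, and whp $S_n=0$ by Theorem \ref{mean}. Otherwise, passing to subsequences, we may assume that $\theta$ is bounded or tends to infinity.

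{\bf (i)} Let $\theta$ be bounded, and fix $T\ge3+\sup|\theta|$. By \eqref{coupon}, we can choose $G_1$, as a function of $z_0$, so that $t_0\log n-G_1\to0$ in probability.

Let $u^*$ be the first index for which $M_u$ is not admissible. Since $M_0$ is the least stable matching, $S_n=0$ exactly when $u^*=0$. For fixed $x$, suppose that there is a last index $u$ with $t_0+u\eta\le\theta-x/\log n$. Then whp $np/z(M_u)=\log n+x+o(1)$, and Lemma \ref{end} gives
\[
\PP(u^*>u\mid\mathcal H)=\exp(-e^{-x})+o(1)
\]
in probability. Likewise, $\PP(u^*>0\mid\mathcal H)=\exp(-e^{-(\theta-t_0)\log n})+o(1)$.

The randomized conditional quantile transform of $u^*$, given $\mathcal H$, therefore provides a Gumbel variable $G_2$ with three properties. It is independent of $\mathcal H$ and of the extra randomness in Lemma \ref{queue}, and so of $(\mu,G_1)$. Whp $u^*=0$ if and only if $\tau=0$. And
\begin{equation}\label{ustar}
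(u^*\eta-\tau)\log n\to0\quad\text{in probability}.
\end{equation}

By Lemmas \ref{count}(a) and \ref{end}, whp all matchings in $\cZ_u$ are admissible for $u<u^*-3$, and none is for $u\ge u^*$. By the proof of Theorem \ref{mean}, whp no admissible matching has $t(M)>T-1$. So Lemma \ref{count} shows that whp, uniformly for $t\ge0$,
\begin{equation}\label{prof}
\frac en\bigl|\{M\text{ admissible}:t(M)\le t_0+t\}\bigr|=\mu[0,\min(t,u^*\eta)]+O(\log^{-2}n).
\end{equation}

Since $G_1+G_2$ has a bounded density, $\PP(0<\tau\log n<\gamma)=O(\gamma)$. So on the event $\tau>0$, \eqref{ustar} and Lemma \ref{casc}(d) give $\mu[0,u^*\eta]/\mu[0,\tau]\to1$ in probability. On the same event, whp $\mu[0,\tau]\ge\log^{-3/2}n$, by Lemma \ref{casc}(c) and $2-\log2<3/2$. The error in \eqref{prof} is therefore of smaller order, and the theorem follows in this case.

{\bf (ii)} Let $\theta\to\infty$, and fix $H>0$. For $3\log n\le z_1\le e^{-H}np/(3\log n)$, put
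\[
a=\frac{3e^Hz_1\log n}n\le p,\qquad b=\frac{3\log n}{z_1}\le1 .
\]
Let $S(z_1)$ count the stable matchings with $z_1<z\le e^Hz_1$, $\max x_i\le a$ and $\max y_j\le b$. All of them are admissible.

Only the pairs with $X_{ij}\le a$ and $Y_{ij}\le b$ can belong to such a matching or block it. These pairs, with the marks $(bX_{ij},Y_{ij}/b)$, are distributed as the pairs with $X_{ij}\le ab$ with their original marks. The rescaling multiplies $z$ by $b$, and $ab=9e^Hn^{-1}\log^2n$. Hence the law of $S(z_1)$ does not depend on $z_1$.

Take $z_1=3\log n$. By \eqref{prof}, with $ab$ in place of $p$, we have $eS(z_1)/n\Rightarrow\mu[0,H]$. By Lemmas \ref{first} and \ref{typ}(a), the means tend to $H$. So these variables are uniformly integrable, and
\[
\E\bigl|eS(z_1)/n-H\bigr|\to\E\bigl|\mu[0,H]-H\bigr|.
\]
The allowed range contains $\theta/H+O(1)$ disjoint windows $(z_1,e^Hz_1]$. By Theorem \ref{mean}(i), the admissible matchings not counted in them have expected number $o(n\theta)$. Thus
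\[
\limsup_{n\to\infty}\E\Bigl|\frac{eS_n}{n\theta}-1\Bigr|\le\E\Bigl|\frac{\mu[0,H]}H-1\Bigr|.
\]
By Lemma \ref{casc}(b), the right side tends to $0$ as $H\to\infty$, and also $\mu[0,\tau]/\theta\to1$ in probability. So any coupling will do. \qed

\subsubsection{Proof of Corollary \ref{cor}.}
In (i), $\tau\to\log c$, and we apply Lemma \ref{casc}(a),(b). In (ii), $\PP(\tau>0)$ is bounded away from zero, and, given $\tau>0$, the difference $\log(1/\tau)-h$ is bounded in probability. Since $\tau$ is independent of $\mu$, Lemma \ref{casc}(c) applies. Part (iii) was proved just above. \qed

\subsection{Asymptotic ranks of stable partners.}
For $p=1$, the points $(Q(M),R(M))$ fill out an arc of the hyperbola $QR=n^3$ \cite{Pit2}. For $np=c\log^2n$, $c<1$, the rank pairs of the partial stable matchings collapse to a single point \cite{Pit3}. Pittel conjectured in \cite{Pit3} that the hyperbola appears at a threshold $p^*>\frac94\frac{\log^2n}n$. In fact it appears together with the complete stable matchings.

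\begin{theorem}\label{hyp}
Let $np\sim c\log^2n$, $c>1$, and let $M$ run over the complete stable matchings of the constrained market. The set of points $(Q(M),R(M))/(n\log n)$ converges in probability, in Hausdorff distance, to the arc $\{(q,c/q):1\le q\le c\}$. Moreover, in the weak topology,
\[
\frac en\sum_M\delta_{\log(Q(M)/(n\log n))}\Rightarrow\mu\big|_{[0,\log c]},
\]
where $\delta_t$ is the unit mass at $t$.
\end{theorem}

\begin{proof}
By Lemma \ref{typ}, whp $Q(M)\sim e^{t(M)}n\log n$ and $R(M)\sim ce^{-t(M)}n\log n$, uniformly in $M$. We have $t_0\to0$ and $u^*\eta\to\log c$ in probability, and $\mu$ has no atoms. So \eqref{prof} gives the convergence of measures.

Since $\mu$ charges every interval, every point of the arc is approached. Conversely, $t(M)\ge t_0$ for every $M$. And by \eqref{int} and Lemma \ref{typ}(a), for fixed $\gamma>0$ the expected number of admissible $M$ with $t(M)>\log c+\gamma$ is negligible.
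\end{proof}

\noindent{\bf Notes.} (1) By Lemma \ref{casc}(c), $\mu[0,t]/t\to0$ in probability as $t\to0$. By stationarity and Lebesgue's differentiation theorem, $\mu$ is almost surely singular. So the stable matchings fill the whole arc, but their limiting distribution along it has no density.

(2) The following comparison is only heuristic. The function \eqref{pair} behaves like $1/(2e|t|)$ near zero. Cut it off at $|t|=n^{-1/2}$, the lifetime of the longest typical rotations, and integrate over a time range of length $\log n$. The singularity then adds $\frac12e^{-3}(n\log n)^2$ to the second moment. This is the excess found in \cite{Len} for $p=1$, and it suggests why the variance is large there even though $S_n$ is concentrated.

\end{document}
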